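\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{ITheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\lsb}[1]{(\!(#1)\!)}
\newcommand{\ov}{\overline}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Splitting completed Tate cohomology]{A short proof of the splitting of the
completed $\Z/(p)$--Tate cohomology of $E(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Morava and Sadofsky showed that the $\Z/(p)$--Tate spectrum of $E(n)$
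agrees, after completion, with a spectrum of Laurent series over $E(n-1)$.
We deduce this from Landweber's theorems on comodules by extending a basis of a
vector space. The argument needs neither the splitting of $L_{K(n-1)}BP$ nor the
tower of Thom spectra over $B\Z/(p)$. We also shorten the proof of their
multiplicative splitting.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries and notation}

Let $p$ be a prime and $n\geq2$ an integer (for $n=1$ see Remark~\ref{n=1}).
Spectra are $p$--local, and ring and module structures are meant in the homotopy
category. Elements of graded objects are homogeneous, and power series and
completions are formed one degree at a time. Let $v_1,v_2,\dots$ be Araki's
generators of $BP_*$, put $v_0=p$ and $I_k=(v_0,\dots,v_{k-1})$, and abbreviate
\[
m=n-1,\qquad q=p^m,\qquad I=I_m,\qquad E=E(m),\qquad K=K(m)_*=\Fp[v_m^{\pm1}].
\]

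We shall compare the Tate spectrum $T=tE(n)$, for the trivial action of $\Z/(p)$,
with the $E$--module spectrum
\[
R=\holim_{i\in\mathbf N}\ \bigvee_{j\geq-i}\Sigma^{2j}E
\ \simeq\ \bigvee_{j>0}\Sigma^{2j}E\ \vee\ \prod_{j\leq0}\Sigma^{2j}E.
\]
In terms of Laurent series in a variable $x$ of degree $-2$,
\begin{equation}\label{coefficients}
R_*=E_*\lsb{x},\qquad T_*=E(n)_*\lsb{x}/([p](x)).
\end{equation}
Here $[p](x)=px+_Fv_1x^p+_F\dots+_Fv_nx^{p^n}$ is the $p$--series of the formal
group law $F$ of $E(n)$. The second formula is standard, and holds for any complex
oriented ring spectrum whose $p$--series is not a zero divisor \cite[\S16]{GM}:
the Gysin sequence computes the cohomology of $B\Z/(p)$, and the Tate construction
inverts the Euler class $x$.

Unmarked tensor products are over $BP_*$, and comodules are over $\Gamma=BP_*BP$,
which is flat over $BP_*$. We use three theorems of Landweber.
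\begin{itemize}
\item[(L1)] The ideals $I_k$ are invariant, and the primitives of $BP_*/I$ are
$\Fp[v_m]$ \cite[\S4.3]{Rav}.
\item[(L2)] A finitely presented comodule has a finite filtration by subcomodules
whose quotients are suspensions of comodules $BP_*/I_k$ \cite{Lan}.
\item[(L3)] If $N$ is a $BP_*$--module and $v_k$ acts injectively on $N/I_kN$ for
every $k\geq 0$, then $N\otimes-$ is exact on comodules (\cite{Lan}; see
\cite[\S2]{MR} for comodules that are not finitely presented). Hence
$X_*(Y)=X_*\otimes BP_*(Y)$ for a $BP$--module spectrum $X$ with $X_*=N$.
\end{itemize}

Completion at $I$ has its usual meaning, $X^\wedge=\holim_rX\wedge Z_r$. The
$Z_r$ form a tower of finite spectra under $S^0$ with $BP_*Z_r=BP_*/J_r$, for
invariant ideals $J_r=(v_0^{a_0},\dots,v_{m-1}^{a_{m-1}})$ cofinal with the powers
of $I$. Completion is a Bousfield localization, and
$L_{K(m)}X=(v_m^{-1}X)^\wedge$ for a $BP$--module spectrum $X$; see
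\cite[\S2]{Hov} and \cite[Propositions 4.22 and 7.10]{HSt1}.

\begin{Definition}
A $BP$--module spectrum $X$ is \emph{regular} if $v_k$ acts injectively on
$X_*/I_kX_*$ for $0\leq k<m$ and $v_m$ acts bijectively on $\ov X=X_*/IX_*$.
\end{Definition}

The spectra $E$ and $R$ are regular, as is any wedge of suspensions of regular
spectra. If $X$ is regular then $\ov X$ is a vector space over the graded field
$K$, and (L3) applies to $X_*$. Therefore
\begin{equation}\label{completion}
\pi_*(X\wedge Z_r)=X_*/J_rX_*,\qquad \pi_*X^\wedge=(X_*)^\wedge_I.
\end{equation}
We say that a map $X^\wedge\to Y^\wedge$ \emph{lifts} $\lambda\colon\ov X\to\ov Y$
if its effect on homotopy is compatible with $\lambda$ under the projections to
$\ov X$ and $\ov Y$.

\subsection{History}

The tendency of the Tate construction to lower chromatic height was seen in
calculations at heights one and two \cite{DM,DJKMW}, and then at all heights in
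\cite{GS,HSa1}. Ando, Morava and Sadofsky \cite{AMS} determined the homotopy type
of $T^\wedge$. Their motivation was a conjecture of Hopkins and Mahowald on the
Tate spectra of localized finite complexes, on which see Huang's recent paper
\cite{Huang}.

The proof in \cite{AMS} has three stages. It computes $\pi_*T^\wedge$ by way of
$tBP\langle n\rangle$. It makes $E$ act on $T^\wedge$ by quoting Hovey and
Sadofsky's explicit splitting of $L_{K(m)}BP$ \cite[Theorem 4.1]{HSa2}, a relative
of the Baker--W\"urgler splitting \cite{BW}. Finally it assembles the equivalence
as an inverse limit of maps, using Thom spectra over $B\Z/(p)$. Li, Lorman and
Quigley \cite{LLQ} adapt this plan to Real Johnson--Wilson theories. We know of no
other proof.

The ideas used below have the following sources. Luecke and Peterson
\cite[Lemma 7]{LP} compare two Landweber exact spectra by following a Hurewicz map
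with a linear retraction, when the two formal groups become isomorphic over a split
extension of a common coefficient ring. Proposition~\ref{splitting} is a variant
that asks for a retraction only modulo $I$, where linear algebra supplies one.
Testing a map along a Landweber filtration is familiar from
\cite[Theorem 3.1]{Hov} and \cite[\S3]{BS}. Lemma~\ref{hurewicz} is the standard
argument showing that $E_*\otimes-$ kills only $v_m$--torsion comodules
\cite{HSt2}. The elements $w_i$, and the use of the invariance of $I$ to control
maps that are not $BP$--linear, come from \cite{AMS}. For Morava $E$--theory there
is a calculation like Proposition~\ref{residue} in \cite[\S4]{Hahn}.

\subsection{Results}

Section~\ref{sec:homotopy} identifies $\ov T$ with $\ov R$ by a change of
uniformizer. This gives the algebraic form of the theorem,
\cite[Theorem 1]{AMS}.

\begin{ITheorem}[Proposition \ref{ring-iso}]\label{A}
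There is an isomorphism of rings $\varphi\colon(R_*)^\wedge_I\to(T_*)^\wedge_I$
compatible with the natural maps from $\Z_{(p)}[v_1,\dots,v_m]\lsb{x}$.
\end{ITheorem}

Section~\ref{sec:splitting} shows that the completion of a regular spectrum $X$
depends only on the vector space $\ov X$. The main theorem,
\cite[Theorem 3.10]{AMS}, follows at once.

\begin{ITheorem}[Theorem \ref{main}]\label{B}
There is a map of spectra
\[
\holim_{i\in\mathbf N}\ \bigvee_{j\geq-i}\Sigma^{2j}E(n-1)\longrightarrow
tE(n)^\wedge_{I_{n-1}}
\]
whose completion at $I_{n-1}$, which is also its $K(n-1)$--localization, is an
equivalence. On homotopy it sends $x^j$ to $x^j$ for all $j\in\Z$, and it agrees
with $\varphi$ modulo $I_{n-1}$.
\end{ITheorem}

The introduction of \cite{AMS} paraphrases Theorem 3.10 of that paper by saying
that the map induces the ring isomorphism. This cannot be taken literally:
Proposition~\ref{sharp} shows that no map $R\to T^\wedge$ induces a ring
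homomorphism. That is the reason for the words ``modulo $I_{n-1}$''.

Section~\ref{sec:ring}, which is not needed for Theorem~\ref{B}, treats the
multiplicative statement \cite[Theorem 3]{AMS}. Its notation is explained there.

\begin{ITheorem}[Theorem \ref{multiplicative}]
For odd $p$ there is a canonical equivalence of ring spectra
$C'\hat\otimes_C\,TE\to C'\hat\otimes_{\Z_p}E_{n-1}$.
\end{ITheorem}

\section{The homotopy ring of the Tate spectrum}\label{sec:homotopy}

\subsection{A change of uniformizer}

The elements $w_i=v_ix^{p^i-1}$ have degree zero. The degree zero part of
$K(i)_*\psb{x}$ is $\Fp\psb{w_i}$, and
$K(i)_*\lsb{x}=\Fp\lsb{w_i}[x^{\pm1}]$.

\begin{Proposition}\label{residue}
The spectrum $T$ is regular, and the natural map $\Fp[v_m]\psb{x}\to\ov T$ extends
to an isomorphism of $K$--algebras $\ov\varphi\colon\ov R=K\lsb{x}\to\ov T$.
\end{Proposition}

\begin{proof}
Put $P=E(n)_*\lsb{x}$. For $k\leq m$ the ring $P/I_k=(E(n)_*/I_k)\lsb{x}$ is a
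domain in which $[p](x)\neq0$. Suppose that $k<m$ and $v_ka=[p](x)b$ in $P/I_k$.
Reducing modulo $v_k$ shows that $b=v_kc$ for some $c$, and so $a=[p](x)c$. Thus
$v_k$ acts injectively on $T_*/I_k$.

Since $F(a,b)\equiv a+b$ modulo $ab$, we have modulo $I$
\[
[p](x)=v_mx^q+_Fv_nx^{pq}=x^qg,\qquad g=v_m+\varepsilon v_nx^{pq-q},
\]
with $\varepsilon\in1+x\Fp[v_m,v_n]\psb{x}$. The substitution $v_m\mapsto g$ is
the identity modulo $x$, so it is an automorphism of the
$K(n)_*\psb{x}$--algebra $K(n)_*[v_m]\psb{x}$. Hence
\[
K(n)_*[v_m]\psb{x}/(g)=K(n)_*\psb{x},
\]
and inverting $x$ gives $\ov T=K(n)_*\lsb{x}$. The relation $x^{q-1}g=0$ says
that $w_m=-\varepsilon w_n$, so $w_m$ is a uniformizer of $\Fp\psb{w_n}$.
Therefore
\[
\ov T=\Fp\lsb{w_n}[x^{\pm1}]=\Fp\lsb{w_m}[x^{\pm1}]=K\lsb{x}.
\]
In particular $v_m$ is a unit in $\ov T$.
\end{proof}

\subsection{The completed ring}

\begin{Proposition}\label{ring-iso}
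Let $D=v_m^{-1}\bigl(\Z_{(p)}[v_1,\dots,v_m]\lsb{x}\bigr)$. The natural maps
$R_*\leftarrow D\to v_m^{-1}T_*$ become isomorphisms on completion at $I$. They
define a ring isomorphism $\varphi\colon(R_*)^\wedge_I\to(T_*)^\wedge_I$ which
reduces to $\ov\varphi$.
\end{Proposition}

\begin{proof}
As $D/I=\Fp\lsb{w_m}[x^{\pm1}]$, both maps are isomorphisms modulo $I$. The
sequence $v_0,\dots,v_{m-1}$ is regular in all three rings, so each $I$--adic
associated graded ring is polynomial on these elements over the quotient by $I$.
Both maps are therefore isomorphisms modulo every $I^r$. Finally, $v_m$ is already
a unit in $T_*/I^r$.
\end{proof}

\begin{Remark}\label{n=1}
When $n=1$ there is nothing to complete. In that case $[p](x)=x(p+\varepsilon w_1)$
with $\varepsilon$ a unit of $\Z_{(p)}\psb{w_1}$, so
$\pi_*tE(1)=\Q_p[x^{\pm1}]$. Theorems~\ref{A} and~\ref{B} thus require that $E(0)$
be read as $H\Q_p$. They then hold because a rational spectrum is determined by its
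homotopy groups.
\end{Remark}

\section{Structure of a regular spectrum after completion}\label{sec:splitting}

\subsection{Reduction modulo $I$}

The map in the first lemma is not assumed to respect the actions of $BP$.

\begin{Lemma}\label{detect}
Any map of spectra $f\colon X\to Y$ between regular spectra induces a $K$--linear
map $\ov f\colon\ov X\to\ov Y$, and $f^\wedge$ lifts $\ov f$. If $\ov f$ is
bijective, then $f^\wedge$ is an equivalence.
\end{Lemma}

\begin{proof}
Following $f\wedge BP$ by the action of $BP$ on $Y$ gives a map of right
$BP_*$--modules
\begin{equation}\label{theta}
\theta\colon X_*\otimes\Gamma=\pi_*(X\wedge BP)\to Y_*,\qquad
\theta(a\otimes1)=f_*a.
\end{equation}
For a comodule $M$ with coaction $\psi$, let $f_M$ be the composite
\[
X_*\otimes M\xrightarrow{\ 1\otimes\psi\ }X_*\otimes\Gamma\otimes M
\xrightarrow{\ \theta\otimes1\ }Y_*\otimes M.
\]
By (L3) this is a natural transformation between exact functors from comodules to
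graded abelian groups. If $J$ is an invariant ideal and $M=BP_*/J$, then
$f_M(a\otimes1)=f_*a\otimes1$. So $f_*$ descends to a map $X_*/JX_*\to Y_*/JY_*$,
and that map is $f_M$. Taking $J=I$ gives $\ov f$. It is $K$--linear because
multiplication by $v_m$ on $BP_*/I$ is a comodule map. Taking $J=J_r$ gives
$\pi_*(f\wedge Z_r)$ by \eqref{completion}, so $f^\wedge$ lifts $\ov f$.

Now let $\ov f$ be bijective, and filter $BP_*/J_r$ as in (L2). Each quotient
$M=BP_*/I_k$ is killed by $J_r$, so $k\geq m$. For $k=m$ the map $f_M$ is $\ov f$,
and for $k>m$ its source and target are zero. By the five lemma every
$f\wedge Z_r$ is an equivalence, and hence so is $f^\wedge$.
\end{proof}

Applied to $X\to v_m^{-1}X$, the lemma shows that $X^\wedge=L_{K(m)}X$ for regular
$X$.

\begin{Lemma}\label{hurewicz}
Let $X$ be regular, and let $BP$ act on $E\wedge X$ through $E$. Then $E\wedge X$
is regular, and the Hurewicz map $\eta\colon X\to E\wedge X$ induces an injection
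$\ov\eta\colon\ov X\to\ov{E\wedge X}$.
\end{Lemma}

\begin{proof}
We have $\pi_*(E\wedge X)\cong X_*\otimes\Gamma\otimes E_*$. This is flat over
$E_*$, because $\Gamma\otimes-$ is an exact functor from modules to comodules and
$X_*\otimes-$ is exact on comodules. So $E\wedge X$ inherits regularity from $E$.

We also have $\ov{E\wedge X}=E_*\otimes N$, where $N$ is the comodule
$BP_*(X)/I$. Take $a\in X_*$ with nonzero class $\ov a\in\ov X$. Its Hurewicz
image in $N$ is primitive, so it defines a comodule map $h\colon BP_*/I\to N$ of
degree $|a|$. The map $N\to\ov X$ given by the action of $BP$ sends $h(v_m^k)$ to
$v_m^k\ov a\neq0$. By (L1), then, $h$ kills no nonzero primitive. A nonzero element
of least degree in the subcomodule $\ker h$ would be primitive, so $h$ is
injective. By (L3) the map $E_*\otimes h\colon K\to E_*\otimes N$ is injective too,
and it sends $1$ to $\ov\eta(\ov a)$.
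\end{proof}

\subsection{The splitting}

For a family $B$ of homotopy classes write $E[B]=\bigvee_{b\in B}\Sigma^{|b|}E$,
and let $1_b$ be the generator of the summand indexed by $b$.

\begin{Proposition}\label{splitting}
Let $X$ be regular, and let $B$ be a family in $X_*$ that reduces to a $K$--basis
of $\ov X$. There is an equivalence $E[B]^\wedge\to X^\wedge$ which sends each
$1_b$ to $b$ and lifts the $K$--linear isomorphism $1_b\mapsto\ov b$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{hurewicz} the family $\eta_*B$ is linearly independent in
$\ov{E\wedge X}$. Choose a family $B'$ in $\pi_*(E\wedge X)$ which extends it to a
basis. Since $E\wedge X$ is an $E$--module, the families $\eta_*B$ and $B'$ define
$E$--module maps $\beta\colon E[B]\to E\wedge X$ and
$\gamma\colon E[B']\to E\wedge X$. Both of the maps
\[
E[B]\vee E[B']\xrightarrow{\ (\beta,\gamma)\ }E\wedge X
\xleftarrow{\ (\eta,\gamma)\ }X\vee E[B']
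\]
are bijective modulo $I$, so by Lemma~\ref{detect} both complete to equivalences.
Thus $E[B]^\wedge$ and $X^\wedge$ are each identified with the cofibre of
$\gamma^\wedge$.

The resulting equivalence is $\beta^\wedge$, followed by the inverse of
$(\eta,\gamma)^\wedge$, followed by the projection to $X^\wedge$. Each of the three
lifts a $K$--linear map, and the composite sends $1_b$ to $b$ because
$\beta_*1_b=\eta_*b$.
\end{proof}

\begin{Theorem}\label{main}
There is an equivalence $R^\wedge\to T^\wedge$ which lifts $\ov\varphi$ and sends
$x^j$ to $x^j$ for every $j\in\Z$. Its composite with $R\to R^\wedge$ has the
properties stated in Theorem~\ref{B}.
\end{Theorem}

\begin{proof}
Extend $\{x^j\}_{j\in\Z}$ to a basis of $\ov R=K\lsb{x}$, and carry it to a basis
of $\ov T$ by the isomorphism $\ov\varphi$ of Proposition~\ref{residue}. Lift the
two bases to $R_*$ and $T_*$, taking $x^j$ as the lift of $x^j$.
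Proposition~\ref{splitting} gives equivalences
$R^\wedge\leftarrow E[B]^\wedge\to T^\wedge$ from the same completed wedge.
Compose the inverse of the first with the second.
\end{proof}

This finishes the proof of the main theorem. Taking $X=v_m^{-1}BP$ in
Proposition~\ref{splitting} also recovers the existence of the Hovey--Sadofsky
splitting, though not their formula for the map.

\subsection{Why $\varphi$ itself is not realized}

The next result only justifies the wording of Theorem~\ref{B}. The obstruction is
an instance of the ramification studied in \cite{Torii}.

\begin{Proposition}\label{sharp}
No map $R\to T^\wedge$ induces a ring homomorphism on homotopy groups.
\end{Proposition}

\begin{proof}
Composing such a map with $BP\to E\to R$ gives $f\colon BP\to T^\wedge$ for which
$f_*$ is a ring homomorphism and $f_*v_n=0$. Form
$\theta\colon\Gamma\to\pi_*T^\wedge$ as in \eqref{theta}, so that
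$\theta(\eta_L(a)\eta_R(b))=f_*(a)b$. These products span $\Gamma$ rationally.
The ring $\pi_*T^\wedge$ is torsion free, since $p$ is a polynomial generator of
its associated graded ring. So $\theta$ is a ring homomorphism. Apply it to the
congruence \cite[\S4.3]{Rav}
\[
\eta_R(v_n)\equiv\eta_L(v_n)+v_mt_1^q-v_m^pt_1\pmod I.
\]
Writing $w=w_m$, and $s\in\Fp\lsb{w}$ for the class of $\theta(t_1)x^{p-1}$, we
obtain $w_n=ws^q-w^ps$.

On the other hand, if $a_{ij}\in\Fp[v_m,v_n]$ are the coefficients of $F$ modulo
$I$, the relation $[p](x)=0$ reads
\[
w+w_n+\sum_{i,j\geq1}(a_{ij}x^{i+j-1})\,w^iw_n^j=0.
\]
For degree reasons the terms with $i+j<q$ vanish, and each $a_{ij}x^{i+j-1}$ lies
in the ideal $(w,w_n)=(w)$ of $\Fp\psb{w}$. Hence $w_n\equiv-w$ modulo $w^{q+1}$,
and so
\[
(s+1)^q-w^{p-1}s\in w^q\,\Fp\psb{w}.
\]
This forces $s$ to have valuation $0$. The $q$th power $(s+1)^q$ then has valuation
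$p-1$, which is impossible because $0<p-1<q$.
\end{proof}

\section{An equivalence of ring spectra after base extension}\label{sec:ring}

Now let $p$ be odd. The plan of this section is that of \cite[\S\S4--5]{AMS},
including the normalization at $y=\infty$ and the use of an infinite composite.
The saving is that our factors are visibly homomorphisms of formal group laws.
This removes the extraction of $q$th roots and the $p$--typicalization argument.

Let $E(n)[u]$ be obtained from $E(n)$ by adjoining $u$ of degree $2$ with
$u^{q-1}=v_m$, and let $TE$ be the completion of its Tate spectrum. Put $y=ux$ and
$u_i=v_iu^{1-p^i}$. Let $C=\Z_p\lsb{y}^\wedge_p$, and let $C'$ be its completed
maximal unramified extension. These are the Cohen rings of $\Fp\lsb{y}$ and
$\Fp\lsb{y}^\sep$. As in \cite{AMS}, we fix embeddings of $\Fp(y)^\sep$ in
$\Fp\lsb{y}^\sep$ and in $\Fp\lsb{y^{-1}}^\sep$ over $\Fp(y)$, and ``canonical''
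means that no further choice is made.

\subsection{Comparison with the Honda law}

The analogue of \eqref{coefficients} for $E(n)[u]$ gives
$TE_*=(T_*)^\wedge_I[u]/(u^{q-1}-v_m)$. So $\pi_0TE$ is complete with respect to
the regular sequence $p,u_1,\dots,u_{m-1}$. By Proposition~\ref{residue} the
quotient is $\Fp\lsb{w_m}[y]/(y^{q-1}-w_m)=\Fp\lsb{y}$. Comparing associated graded
rings, we find
\begin{equation}\label{TE}
TE_*=C\psb{u_1,\dots,u_{m-1}}[u^{\pm1}].
\end{equation}

The law $G(a,b)=uF(u^{-1}a,u^{-1}b)$ over $\pi_0TE$ is $p$--typical, with Araki
parameters $u_1,\dots,u_{m-1},1,u_n,0,\dots$. Let $G_0$ be its reduction to
$\Fp\lsb{y}$. There the relation $[p](x)=0$ becomes $y^q+_{G_0}u_ny^{pq}=0$. Since
$p$ is odd, $[-1](t)=-t$, and so $u_n$ reduces to $z=-y^{q-pq}$. Thus $G_0$ is
defined over $\Fp[y^{-1}]$, and modulo $y^{-1}$ it is the Honda law $H$, the
$p$--typical law over $\Fp$ with $[p]_H(t)=t^q$.

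\begin{Lemma}\label{honda}
Over $\Fp\psb{y^{-1}}$ there is a unique isomorphism $\Psi\colon H\to G_0$ with
$\Psi(t)\equiv t$ modulo $y^{-1}$. It is strict, and its coefficients are separable
algebraic over $\Fp(y)$.
\end{Lemma}

\begin{proof}
Let $\sigma$ raise the coefficients of a series to the $q$th power, and put
$V(t)=t+_{G_0}zt^p$. Then $[p]_{G_0}(t)=V(t^q)$, so
\[
V\bigl(G_0^\sigma(a^q,b^q)\bigr)=[p]_{G_0}\bigl(G_0(a,b)\bigr)
=G_0\bigl(V(a^q),V(b^q)\bigr).
\]
Hence $V$ is a strict isomorphism $G_0^\sigma\to G_0$, and we get strict
isomorphisms
\[
V\circ V^\sigma\circ\dots\circ V^{\sigma^{r-1}}\colon G_0^{\sigma^r}\to G_0.
\]
Modulo $y^{-q^r}$ we have $V^{\sigma^r}\equiv t$ and $G_0^{\sigma^r}\equiv H$. So
the composites converge to a strict isomorphism $\Psi\colon H\to G_0$, congruent to
$t$ modulo $y^{-1}$.

Any isomorphism $\Psi\colon H\to G_0$ intertwines the $p$--series, which means that
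$\Psi=V\circ\Psi^\sigma$. If $\Psi\equiv t$, iterating this equation shows that
$\Psi$ is the limit above. The same equation says that the coefficients $\psi_i$
of $\Psi$ satisfy $\psi_i-\psi_i^q\in\Fp[y^{-1},\psi_1,\dots,\psi_{i-1}]$, so they
are separable algebraic.
\end{proof}

The two fixed embeddings let us regard $\Psi$ as an isomorphism over
$\Fp(y)^\sep$, and then over $\Fp\lsb{y}^\sep$.

\subsection{Lifting the isomorphism}

Let $E_m$ be the Landweber exact ring spectrum with coefficients
$(E_*)^\wedge_I[u]/(u^{q-1}-v_m)=\Z_p\psb{u_1,\dots,u_{m-1}}[u^{\pm1}]$. Its law,
rescaled by $u$ as above, is the $p$--typical law $G'$ with parameters
$u_1,\dots,u_{m-1},1,0,\dots$, and it reduces to $H$. A completed base change of
$TE$ or $E_m$ means the Landweber exact ring spectrum with the base changed
coefficients.

We use two classical facts. First, a $p$--typical law over
$C'\psb{u_1,\dots,u_{m-1}}$ whose first $m$ parameters are $u_1,\dots,u_{m-1},1$
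is a universal deformation of its reduction, among complete Noetherian local
$C'$--algebras \cite[Theorem 3.1]{LT}. Second, an isomorphism of evenly graded
Landweber exact rings, together with a strict isomorphism of their formal group
laws, determines an equivalence of ring spectra \cite{Mil}, \cite[\S2.1]{HSt1}.

\begin{Theorem}\label{multiplicative}
The isomorphism $\Psi$ determines an equivalence of ring spectra
\[
C'\hat\otimes_C\,TE\longrightarrow C'\hat\otimes_{\Z_p}E_m.
\]
\end{Theorem}

\begin{proof}
By \eqref{TE} and the first fact, the degree zero rings on the two sides carry
universal deformations $G$ and $G'$ of $G_0$ and $H$. So there is a unique pair
consisting of an isomorphism $f$ between these $C'$--algebras and an isomorphism
$c\colon G'\to f_*G$ that reduces to $\Psi$. Extend $f$ to all degrees by
$f(u)=c'(0)u$. Then $t\mapsto f(u)^{-1}c(ut)$ is a strict isomorphism of the
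graded laws. The second fact gives the equivalence, under which this series
relates the two complex orientations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} M Ando, J Morava, H Sadofsky, \emph{Completions of $\Z/(p)$--Tate
cohomology of periodic spectra}, Geom. Topol. 2 (1998) 145--174.

\bibitem{BW} A Baker, U W\"urgler, \emph{Liftings of formal groups and the Artinian
completion of $v_n^{-1}BP$}, Math. Proc. Cambridge Philos. Soc. 106 (1989)
511--530.

\bibitem{BS} T Barthel, N Stapleton, \emph{Brown--Peterson cohomology from Morava
$E$--theory}, with an appendix by J Hahn, Compositio Math. 153 (2017) 780--819.

\bibitem{DJKMW} D Davis, D Johnson, J Klippenstein, M Mahowald, S Wegmann,
\emph{The spectrum $(P\wedge BP\langle2\rangle)_{-\infty}$}, Trans. Amer. Math.
Soc. 296 (1986) 95--110.

\bibitem{DM} D Davis, M Mahowald, \emph{The spectrum $(P\wedge bo)_{-\infty}$},
Math. Proc. Cambridge Philos. Soc. 96 (1984) 85--93.

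\bibitem{GM} J Greenlees, J\,P May, \emph{Generalized Tate cohomology}, Mem. Amer.
Math. Soc. 113 (1995), no. 543.

\bibitem{GS} J Greenlees, H Sadofsky, \emph{The Tate spectrum of $v_n$--periodic
complex oriented theories}, Math. Z. 222 (1996) 391--405.

\bibitem{Hahn} J Hahn, \emph{On the Bousfield classes of $H_\infty$--ring spectra},
preprint (2016).

\bibitem{Hov} M Hovey, \emph{Bousfield localization functors and Hopkins' chromatic
splitting conjecture}, Contemp. Math. 181 (1995) 225--250.

\bibitem{HSa1} M Hovey, H Sadofsky, \emph{Tate cohomology lowers chromatic
Bousfield classes}, Proc. Amer. Math. Soc. 124 (1996) 3579--3585.

\bibitem{HSa2} M Hovey, H Sadofsky, \emph{Invertible spectra in the $E(n)$--local
stable homotopy category}, J. London Math. Soc. 60 (1999) 284--302.

\bibitem{HSt1} M Hovey, N Strickland, \emph{Morava $K$--theories and localisation},
Mem. Amer. Math. Soc. 139 (1999), no. 666.

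\bibitem{HSt2} M Hovey, N Strickland, \emph{Comodules and Landweber exact homology
theories}, Adv. Math. 192 (2005) 427--456.

\bibitem{Huang} P Huang, \emph{Tate Frobenius and chromatic blueshift for finite
spectra}, arXiv:2610.31806.

\bibitem{Lan} P Landweber, \emph{Homological properties of comodules over
$MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. 98 (1976) 591--610.

\bibitem{LLQ} G Li, V Lorman, J\,D Quigley, \emph{Tate blueshift and vanishing for
Real oriented cohomology}, arXiv:1910.06191.

\bibitem{LT} J Lubin, J Tate, \emph{Formal moduli for one-parameter formal Lie
groups}, Bull. Soc. Math. France 94 (1966) 49--59.

\bibitem{LP} K Luecke, E Peterson, \emph{There aren't that many Morava
$E$--theories}, arXiv:2202.03485.

\bibitem{Mil} H Miller, \emph{The elliptic character and the Witten genus},
Contemp. Math. 96 (1989) 281--289.

\bibitem{MR} H Miller, D Ravenel, \emph{Morava stabilizer algebras and the
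localization of Novikov's $E_2$--term}, Duke Math. J. 44 (1977) 433--447.

\bibitem{Rav} D Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, Academic Press (1986).

\bibitem{Torii} T Torii, \emph{On degeneration of one-dimensional formal group laws
and applications to stable homotopy theory}, Amer. J. Math. 125 (2003) 1037--1077.

\end{thebibliography}

\end{document}
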